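\documentclass{article}
\usepackage[a4paper,hmargin=1.1in,vmargin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{New Bounds on Torsion Limits at the Ihara Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torsion limit $J_m(q,a)$ measures how little $m$-torsion can occur in the class groups of a family of function fields over $\F_q$ with Ihara limit at least $a$. Cascudo, Cramer and Xing bounded $J_m(q,A(q))$ by $W=\log_q(m\gcd(m,q-1))$. We improve this bound in two ways, without lowering the Ihara limit. First, for every finite field and every integer $m\ge2$ we prove $J_m(q,A(q))<\sqrt{W/2}$. Second, over every field $\F_{p^2}$ and for every odd prime $r\ne p$, we lower the bound for $r$-torsion by a factor that depends only on $r$. For $r=3,5,7$ this gives the exact value $J_r(p^2,p-1)=0$, with no exceptional primes $p\neq r$. As an application, we obtain better asymptotic rates for frameproof codes.
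\end{abstract}

\section{Introduction}

Most asymptotic applications of function fields over $\F_q$ are governed by Ihara's constant
\[A(q)=\limsup_{g\to\infty}N_q(g)/g,\]
where $N_q(g)$ is the largest possible number of rational places in genus $g$. One has $0<A(q)\le\sqrt q-1$, with equality on the right when $q$ is a square \cite{Ihara,TVZ}.

Arithmetic secret sharing, multiplication in finite fields and frameproof codes call for function fields which, in addition, have few $m$-torsion divisor classes. For this purpose Cascudo, Cramer and Xing \cite{CCX} defined the torsion limit $J_m(q,a)$. From Weil's description of torsion on abelian varieties and from the Weil pairing, they obtained
\begin{equation}\label{eq:weil}
J_m(q,A(q))\le W_m(q):=\log_q\bigl(m\cdot\gcd(m,q-1)\bigr).
\end{equation}
For a prime $r$, this is $2\log_qr$ if $r\mid q-1$ and $\log_qr$ otherwise. They gained a further factor $\sqrt q+1$ when $q$ is a square and $r$ is its characteristic. Randriambololona \cite{Ran} introduced the same limit independently and conjectured that it is zero for every prime $r$.

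Torsion of order equal to the characteristic can be studied through the $p$-rank, as in \cite{BB,AST}. Some bounds also hold for all curves. The torsion is at most the class number, which is $q^{(1+O(q^{-1/2}))g}$. Bhargava et al.\ \cite[Theorem 7.1]{BSTTTZ} bounded the $2$-torsion by $O(q^g)$, so that $J_2(q,A(q))\le1$. Kadets \cite{Kadets} bounded the rational $2$-torsion of simple abelian varieties over $\F_3$ by using the integrality of Frobenius eigenvalues.

We give two improvements of \eqref{eq:weil}, both at the Ihara limit $A(q)$ itself. The first holds for all $q$ and $m$, including non-square $q$, where no family attaining $A(q)$ is known. Many torsion points force many congruences between Frobenius eigenvalues, so they make a certain discriminant large. Many rational places make the same discriminant small. This use of discriminants goes back to Schur \cite{Schur}.

The second concerns the fields $\F_{p^2}$ and the modular curves of level $r^n$. As in \cite{Ran}, the Eichler--Shimura relation turns the question into one about the Hecke operator $T_p$ modulo $r$. We treat the whole tower at once, as a module over an Iwasawa algebra, following Harris \cite{Harris} and Calegari--Emerton \cite{CE}. On the cusps, $T_p$ satisfies no polynomial equation modulo $r$. The number of cusps is negligible compared with the genus. Nevertheless, we show that they control a definite proportion of the cohomology, and asymptotically all of it when $r\le7$. For related results on Hecke algebras modulo $r$, see \cite{BK}.

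We do not prove that $J_m(q,A(q))=0$ in general. Remark~\ref{rem:limits} explains where each method stops.

The plan of the paper is as follows. Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:main} states our main result, Theorem~\ref{thm:main}. Its first part is proved in Section~\ref{sec:disc} and the other two in Section~\ref{sec:mod}. Section~\ref{sec:frame} gives the application to frameproof codes.

\section{Torsion Limits}

\subsection{Preliminaries}\label{sec:pre}

A function field $F/\F_q$ always has full constant field $\F_q$, and $p$ is its characteristic. We use the following notation.
\begin{itemize}
\item $g=g(F)$ is the genus.
\item $N_n(F)$ is the number of points over $\F_{q^n}$, and $N(F)=N_1(F)$.
\item $\mJ_F$ is the group of divisor classes of degree zero, and $\mJ_F[m]$ is its $m$-torsion subgroup.
\item $\omega_j=\sqrt q\,e^{\mathrm i\theta_j}$ and $\bar\omega_j$, for $1\le j\le g$ and $\theta_j\in[0,\pi]$, are the Frobenius eigenvalues.
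\end{itemize}
The polynomial $\prod_j(x-\omega_j-\bar\omega_j)$ has integer coefficients, and
\begin{equation}\label{eq:Sn}
S_n:=2\sum_{j=1}^g\cos n\theta_j=\bigl(q^n+1-N_n(F)\bigr)q^{-n/2}.
\end{equation}

For a family $\mF$ of function fields with $g\to\infty$, the Ihara limit is $A(\mF)=\lim N(F)/g(F)$, when this exists. Put
\[J_m(\mF)=\liminf_{F\in\mF}\frac{\log_q|\mJ_F[m]|}{g(F)}.\]
For $0\le a\le A(q)$, the torsion limit $J_m(q,a)$ is the infimum of $J_m(\mF)$ over the families with $A(\mF)\ge a$.

\subsection{The New Bounds}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\F_q$ be a finite field of characteristic $p$.
\begin{enumerate}
\item[{\rm (i)}] For every integer $m\ge2$ and every $0\le a\le A(q)$,
\[J_m(q,a)\le\sqrt{\tfrac12\,W_m(q)\Bigl(1-a^2\log_q\frac q{q-1}\Bigr)}.\]
In particular, for a prime $r$, the limit $J_r(q,A(q))$ is less than $\sqrt{\log_qr}$ if $r\mid q-1$, and less than $\sqrt{\frac12\log_qr}$ otherwise.
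\item[{\rm (ii)}] If $q=p^2$ and $r\ge5$ is a prime different from $p$, then
\[J_r(q,A(q))\le\frac{(r-5)(r-7)}{r^2-1}\,W_r(q).\]
\item[{\rm (iii)}] If $q=p^2$ and $r\in\{3,5,7\}$ is different from $p$, then $J_{r^t}(q,A(q))=0$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

The first part holds for \emph{every} family with Ihara limit at least $a$, even with $\limsup$ in place of $\liminf$. It improves \eqref{eq:weil} whenever $m\gcd(m,q-1)\ge\sqrt q$. For a prime $r$ this means $q\le r^4$ if $r\mid q-1$, and $q\le r^2$ otherwise. It is less than $1$, and so also improves the class number bound, whenever $m\gcd(m,q-1)\le q^2$. For much larger $m$ the class number bound is the better one. Table~\ref{tab} gives some values.

The second part improves \eqref{eq:weil} for all $p$ and $r$ to which it applies. The factor is $1/5$ for $r=11$ and $2/7$ for $r=13$. The third part is optimal, and its proof gives $\log|\mJ_F[r]|=O(g^{2/3})$ along an explicit tower.

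\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$q$&2&3&5&7&11&13\\\hline
$m=2$, Theorem~\ref{thm:main}(i)&0.708&0.795&0.657&0.597&0.538&0.520\\
$m=2$, bound \eqref{eq:weil}&1&1.262&0.862&0.713&0.579&0.541\\\hline
$m=6$, Theorem~\ref{thm:main}(i)&1.137&1.064&0.879&0.960&0.720&0.836\\
$m=6$, bound \eqref{eq:weil}&2.585&2.262&1.544&1.842&1.037&1.398\\\hline
\end{tabular}
\caption{Upper bounds for $J_m(q,A(q))$, ignoring the term in $a^2$}\label{tab}
\end{table}

\begin{remark}\label{rem:limits}\upshape
A bound valid for all asymptotically good families cannot be much smaller than \eqref{eq:weil} when $m=2$ and $q$ is large. Indeed, let $q$ be an odd square and let $F$ run through an optimal family, with rational places $P_1,\dots,P_N$. By Riemann--Roch there is a function $f$ with divisor $\sum P_i+E-2D$, where $E\ge0$ and $\deg E\le g+1$. The field $F(\sqrt f)$ has genus at most $(N+5g)/2$ and has $t\ge N-g-1$ ramified rational places. By genus theory its class group has $2$-rank at least $t-2$. So these fields have
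\[J_2\ge\frac{\sqrt q-2}{\sqrt q+4}\,W_2(q).\]

In part (ii), the number $(r-5)(r-7)/24$ is the genus of $X_1(r)$. It accounts for the part of the cohomology which our argument does not reach from the cusps.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:disc}

For a function field $F/\F_q$ put
\[y_j=(1-\omega_j)(1-\bar\omega_j)=q+1-2\sqrt q\cos\theta_j,\qquad \Delta(F)=\prod_{(i,j):\ y_i\ne y_j}(y_i-y_j).\]
The product is over ordered pairs. It is a nonzero Galois invariant algebraic integer, hence a nonzero integer. Let $E(F)$ be the number of ordered pairs $(i,j)$ with $y_i=y_j$. The first lemma says that these pairs are negligible. It is contained in \cite{TV}, and we recall the proof.

\begin{lemma}\label{lem:mult}
For fixed $q$ we have $E(F)=o(g^2)$ as $g\to\infty$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $\Phi(\theta)=1+2\sum_{1\le n<T}(1-n/T)\cos n\theta$ is non-negative, and $\Phi(0)=T$. Suppose that $\theta$ occurs $\mu$ times among the $\theta_j$. Then
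\[\mu T\le\sum_{j,\pm}\bigl(\Phi(\pm\theta_j-\theta)+\Phi(\pm\theta_j)\bigr)=4g+2\sum_{1\le n<T}\Bigl(1-\frac nT\Bigr)(1+\cos n\theta)S_n.\]
By \eqref{eq:Sn} we have $S_n\le2q^{n/2}$, so $\mu\le4g/T+O_{q,T}(1)$. As $T$ is arbitrary, the largest multiplicity is $o(g)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $M=m\gcd(m,q-1)$. Then
\[\log|\Delta(F)|\ge\frac{(\log|\mJ_F[m]|)^2}{\log M}-E(F)\log M.\]
\end{lemma}

\begin{proof}
Let $r\mid m$ be a prime and let $v$ be a valuation of $\overline\Q$ with $v(r)=1$. Put $b=v(m)$, $c_r=v(M)$ and $t_r=v(|\mJ_F[m]|)$.

The $r$-primary part of $\mJ_F$ is the cokernel of $\mathrm{Frob}-1$ on the $r$-adic Tate module of the Jacobian. For $r=p$ we mean the \'etale Tate module, whose eigenvalues are those $\omega_j,\bar\omega_j$ that are units. Thus $t_r$ is the length of this cokernel modulo $r^b$. Over the integers of a finite extension of $\Q_r$, Frobenius can be put in triangular form. Filtering the cokernel accordingly gives
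\[t_r\le\sum_{j=1}^g\bigl(\min\{v(\omega_j-1),b\}+\min\{v(\bar\omega_j-1),b\}\bigr).\]
The $j$-th term is at most $v(y_j)$. Since $\omega_j\bar\omega_j=q$, the smaller of $v(\omega_j-1)$ and $v(\bar\omega_j-1)$ is at most $v(q-1)$. So the $j$-th term is also at most $b+\min\{v(q-1),b\}=c_r$. Therefore $t_r\le\sum_js_j$, where $s_j=\min\{v(y_j),c_r\}$.

Now $v(y_i-y_j)\ge\min\{s_i,s_j\}\ge s_is_j/c_r$. Summing over the pairs with $y_i\ne y_j$, we get
\[v(\Delta(F))\ge t_r^2/c_r-c_rE(F).\]
Multiply by $\log r$ and sum over $r\mid m$. The claim follows from the Cauchy--Schwarz inequality
\[\Bigl(\sum_rt_r\log r\Bigr)^2\le\Bigl(\sum_rc_r\log r\Bigr)\Bigl(\sum_r\frac{t_r^2}{c_r}\log r\Bigr).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:upper}
If $A(\mF)\ge a\ge0$, then
\[\limsup_{F\in\mF}\frac{\log|\Delta(F)|}{g^2}\le\frac12\Bigl(\log q-a^2\log\frac q{q-1}\Bigr).\]
\end{lemma}

\begin{proof}
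Fix $0<\rho<1$ and put
\[K_{ij}=\log\bigl|1-\rho e^{\mathrm i(\theta_i-\theta_j)}\bigr|+\log\bigl|1-\rho e^{\mathrm i(\theta_i+\theta_j)}\bigr|=-2\sum_{n\ge1}\frac{\rho^n}n\cos n\theta_i\cos n\theta_j.\]
We have $|y_i-y_j|=\sqrt q\,|1-e^{\mathrm i(\theta_i-\theta_j)}|\,|1-e^{\mathrm i(\theta_i+\theta_j)}|$, and $|1-\rho z|^2\ge\rho|1-z|^2$ for $|z|=1$. Hence $\log|y_i-y_j|\le\frac12\log q-\log\rho+K_{ij}$. For the pairs omitted from $\Delta(F)$ we use $K_{ij}\ge2\log(1-\rho)$. This gives
\[\log|\Delta(F)|\le g^2\Bigl(\frac12\log q-\log\rho\Bigr)-\frac12\sum_{n\ge1}\frac{\rho^n}nS_n^2+2E(F)\log\frac1{1-\rho}.\]
Since $N_n(F)\ge N(F)$, equation \eqref{eq:Sn} yields $\liminf S_n^2/g^2\ge a^2q^{-n}$ for each $n$. All terms of the series are non-negative. By Lemma~\ref{lem:mult}, the upper limit in the statement is therefore at most
\[\frac12\log q-\log\rho-\frac{a^2}2\sum_{n\ge1}\frac{\rho^n}{nq^n}.\]
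Now let $\rho$ tend to $1$.
\end{proof}

Dividing Lemma~\ref{lem:lower} by $g^2$ and applying Lemmas~\ref{lem:mult} and~\ref{lem:upper} proves the inequality in Theorem~\ref{thm:main}(i). The strict inequalities follow from $A(q)>0$.

\subsection{Proof of Theorem~\ref{thm:main}(ii) and (iii)}\label{sec:mod}

From now on $q=p^2$, $r\ne p$ is an odd prime, and $k=\F_r$. Put
\[\beta_3=0,\qquad\beta_r=\frac{(r-5)(r-7)}{r^2-1}\quad(r\ge5).\]
Let $\mG=\PGL_2(\Q_r)$ and $G=\PGL_2(\Z_r)$. For $n\ge1$, let $G_n\subset G$ be the kernel of reduction modulo $r^n$. Its index is $d_n=r^{3n-2}(r^2-1)$. Write $t_a$ for the class of $\mathrm{diag}(a,1)$.

Let $Y_n$ be the modular curve over $\Z[1/r]$ of elliptic curves with a basis of the $r^n$-torsion given up to scalars. Let $X_n$ be its smooth compactification. With $\mathbb H$ the upper half plane,
\[Y_n(\mathbb C)=\mathrm{PSL}_2(\Z)\backslash(\mathbb H\times G/G_n)=\PGL_2^+(\Z[1/r])\backslash(\mathbb H\times\mG/G_n).\]
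The group $\mG$ acts on this tower from the right. Its action commutes with the involution $c(z,h)=(-\bar z,t_{-1}h)$ and with the Hecke correspondences
\begin{equation}\label{eq:hecke}
T_l(z,h)=\sum_\alpha(\alpha z,\alpha h),\qquad\alpha\in\Bigl\{\begin{pmatrix}l&0\\0&1\end{pmatrix}\Bigr\}\cup\Bigl\{\begin{pmatrix}1&b\\0&l\end{pmatrix}:0\le b<l\Bigr\},
\end{equation}
for primes $l\ne r$. The operators $c$ and $T_l$ commute with each other. Since scalars act trivially, $T_l$ equals its transpose.

We use the following classical facts \cite{KM,Shimura,Ihara,TVZ}.
\begin{enumerate}
\item[(a)] Over $\F_q$, the curve $X_n$ is the disjoint union of two isomorphic geometrically irreducible curves. Their function field $F^{(n)}$ has genus $(1+o(1))d_n/24$. It has $(p-1)d_n/24$ supersingular places, and these are rational. So the tower $(F^{(n)})$ has Ihara limit $p-1=A(q)$.
\item[(b)] On the Jacobian of $X_n$ modulo $p$ one has $T_p=\phi+\phi'$, where $\phi$ is the $p$-power Frobenius and $\phi\phi'=p$.
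\end{enumerate}
Below, the cohomology of $X_n$ and $Y_n$ is that of their complex points. The main step is the following theorem.

\begin{theorem}\label{thm:kernel}
For every nonzero $P\in k[x]$, the kernel of $P(T_p)$ on $H^1(Y_n,k)$ has dimension at most $\beta_rd_n/6+O(r^{2n})$.
\end{theorem}

We first show that this suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $V$ be the geometric $r$-torsion of the Jacobian of $X_n$ modulo $p$. By good reduction, $V\cong H^1(X_n,k)\subset H^1(Y_n,k)$, compatibly with $T_p$. Take $P=x^2-(p+1)^2$. By (b),
\[P(T_p)=\phi^{-2}(\phi^2-1)(\phi^2-q)\quad\text{on }V.\]
So the kernel of $P(T_p)$ contains $\ker(\phi^2-1)\cong\mJ_{F^{(n)}}[r]^2$. It also contains $\ker(\phi^2-q)$, which has the same dimension by the Weil pairing. If $r\nmid q-1$, these two spaces meet in $0$. By (a) and Theorem~\ref{thm:kernel},
\[\dim_k\mJ_{F^{(n)}}[r]\le\begin{cases}2\beta_rg+O(g^{2/3})&\text{if }r\mid q-1,\\ \beta_rg+O(g^{2/3})&\text{otherwise,}\end{cases}\]
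where $g=g(F^{(n)})$. This proves (ii). Part (iii) follows because $\beta_3=\beta_5=\beta_7=0$ and $|\mJ_F[r^t]|\le|\mJ_F[r]|^t$.
\end{proof}

It remains to prove Theorem~\ref{thm:kernel}. The group $G_1$ is a uniform pro-$r$ group of dimension $3$. Its completed group algebra $\Lambda=k[[G_1]]$ is a complete local Noetherian domain. Let $\fm$ be its maximal ideal and $D$ its division ring of fractions. The $\fm$-adic graded ring of $\Lambda$ is the polynomial ring $S=\mathrm{Sym}(G_1/G_2)$ in three variables \cite[Chapter 7]{DDMS}. Since $G_1$ is a Poincar\'e group of dimension $3$, we have $\mathrm{Ext}^1_\Lambda(k,\Lambda)=0$ \cite{Lazard}. The rank of a right $\Lambda$-module $L$ is $\rank L=\dim_D(L\otimes_\Lambda D)$.

Let
\[M=\varprojlim_nH^1(Y_n,k),\]
where the transition maps are the transfers. This is a right $k[[G]]$-module, and $c$ and the $T_l$ are endomorphisms of it.

\begin{lemma}\label{lem:M}
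The $\Lambda$-module $M$ is finitely generated and torsion-free, of rank $r(r^2-1)/6$. Its $G_n$-coinvariants are $H^1(Y_n,k)$.
\end{lemma}

\begin{proof}
Consider one of the two components of $Y_1(\mathbb C)$. Its fundamental group $\Gamma$ is free, on generators $\gamma_1,\dots,\gamma_b$ with $b-1=d_1/12$. The tower above this component is given by a homomorphism $\Gamma\to G_1$ with dense image. By Shapiro's lemma, the component contributes $H^1(\Gamma,k[G_1/G_n])$ to $H^1(Y_n,k)$, and the transfers are induced by the projections of group rings. So it contributes to $M$ the module
\[\Lambda^b\big/\{((\gamma_1-1)\lambda,\dots,(\gamma_b-1)\lambda):\lambda\in\Lambda\}.\]
This gives all the assertions except torsion-freeness.

A torsion element is represented by a vector $((\gamma_j-1)z)_j\in\Lambda^b$ with $z\in D$. By density, $\fm=\sum_j\Lambda(\gamma_j-1)$. So right multiplication by $z$ is a homomorphism of left modules $\fm\to\Lambda$. It extends to $\Lambda$, because $\mathrm{Ext}^1_\Lambda(k,\Lambda)=0$. Hence $z\in\Lambda$, and the torsion element is zero.
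\end{proof}

We now bring in the cusps. The set of cusps of $X_n$ is $C_n=U\backslash G/G_n$, where $U\subset G$ is the upper unipotent group. The residue map $H^1(Y_n,k)\to k[C_n]$ has a cokernel of dimension $2$, and it is compatible with transfers and pull-backs. In the limit we get a map
\[\partial:M\longrightarrow B:=\varprojlim_nk[C_n]=k[[U\backslash G]]\]
with finite cokernel. It commutes with $G$ and with the $T_l$. The group $\Z_r^*$ acts on $B$ through left multiplication by the $t_a$. By \eqref{eq:hecke}, $T_l$ acts on $B$ as $t_l+l\,t_l^{-1}$. Since $c$ reverses orientation, $\partial c=-t_{-1}\partial$.

Write $\Z_r^*=\mu_{r-1}\times(1+r\Z_r)$. Identify $k[[1+r\Z_r]]$ with a power series ring $k[[u]]$, and let $\langle a\rangle\in k[[u]]$ be the second component of $a\in\Z_r^*$. Then $B=\bigoplus_iB_i$, where $i$ runs over $\Z/(r-1)$ and $\zeta\in\mu_{r-1}$ acts on $B_i$ as $\zeta^i$. Since $(\Z/r^n)^*$ acts freely on $C_n$, each $B_i$ is a nonzero torsion-free $k[[u]]$-module. On $B_i$ we have
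\begin{equation}\label{eq:cusp}
T_l=l^i\langle l\rangle+l^{1-i}\langle l\rangle^{-1}.
\end{equation}

Let $M_i\subset M$ be the inverse limit of the simultaneous generalized eigenspaces for the system
\[T_l\mapsto l^i+l^{1-i}\quad(l\ne r),\qquad c\mapsto-(-1)^i.\]
It is a direct summand of $M$. Fix a nonzero $P\in k[x]$ and put $L_i=P(T_p)M_i$.

\begin{lemma}\label{lem:cusp}
The sum of the $r-1$ modules $L_i$ is direct, and $0\ne\partial L_i\subset B_i$ for every $i$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem and the independence of characters, the function $l\mapsto l^i+l^{1-i}$ determines the set $\{i,1-i\}$. The two members of this set have opposite parity, so the eigenvalue of $c$ then determines $i$. Thus the $r-1$ systems are distinct, and the sum is direct. It also follows that $\partial$ maps $M_i$ to $B_i$ with finite cokernel. As $B_i$ is infinite, $\partial M_i\ne0$.

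The prime $p$ is not a root of unity in $\Z_r$, so $\langle p\rangle$ is a non-constant power series. It is therefore transcendental over $k$, and so is the series \eqref{eq:cusp} for $l=p$. Hence $P(T_p)$ acts on $B_i$ as a nonzero element of $k[[u]]$, and this action is injective. So $\partial L_i=P(T_p)\partial M_i\ne0$.
\end{proof}

Since $M$ is torsion-free, each $L_i$ has positive rank. The next two lemmas sharpen this.

\begin{lemma}\label{lem:five}
Let $r\ge5$. Then $\rank L_i\ge r$ for all $i$. If $2i\not\equiv0,2\pmod{r-1}$, then $\rank L_i\ge2r$.
\end{lemma}

\begin{proof}
Let $I\subset G$ be the group of elements that are upper unipotent modulo $r$. It is a pro-$r$ group with $[I:G_1]=r$. It is torsion-free, because no quadratic extension of $\Q_r$ contains a primitive $r$-th root of unity. So $k[[I]]$ is a local Noetherian domain of finite global dimension \cite{AB}. Its division ring of fractions is $k[[I]]\otimes_\Lambda D$. Hence $\rank L=r\cdot\rank_IL$ for every finitely generated $k[[I]]$-module $L$, where $\rank_I$ is the rank over $k[[I]]$. This proves the first claim. Moreover, a finite free resolution of $L$ shows that
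\begin{equation}\label{eq:euler}
\rank_IL=\sum_j(-1)^j\dim_kH^j(I,L^\vee),
\end{equation}
where $L^\vee$ is the continuous dual.

Now assume $2i\not\equiv0,2$. Let $\mB\subset\mG$ be the upper triangular group. Let $\chi_j$ be the character of $\mB$ which is trivial on unipotent elements and on $t_r$, and sends $t_a$ to $a^j\bmod r$ for $a\in\Z_r^*$. Put $\pi_j=\Ind_\mB^\mG\chi_j$. We use the following results on smooth $k$-representations of $\mG$.
\begin{itemize}
\item Under our assumption on $i$, both $\pi_i$ and $\pi_{1-i}$ are absolutely irreducible \cite{BL}.
\item Every admissible representation is a union of subrepresentations of finite length \cite[Theorem 2.3.8]{Emerton}.
\item The category of such unions is the product of its blocks, and $\{\pi_i,\pi_{1-i}\}$ is a block \cite[Propositions 5.34 and 5.42]{Pas}.
\end{itemize}

By Poincar\'e duality, $M^\vee=\varinjlim H^1_c(Y_n,k)$. This is an admissible representation of $\mG$, and $L_i^\vee$ is isomorphic to the subrepresentation $P(T_p)M_i^\vee$. As a right $\mG$-set, $\varprojlim C_n$ is the quotient of $\mG$ on the left by the group generated by $t_r$ and the upper unipotent elements. So $B_i^\vee$ is a union of successive extensions of copies of $\pi_i$. By Lemma~\ref{lem:cusp}, the dual of $\partial$ is a nonzero $\mG$-map $B_i^\vee\to L_i^\vee$. Therefore $L_i$ has a nonzero direct summand $L$ such that all irreducible subquotients of $L^\vee$ lie in $\{\pi_i,\pi_{1-i}\}$. As $L$ is torsion-free, $\rank_IL>0$. It suffices to show that this rank is even.

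The group $\mu=\{t_\zeta:\zeta\in\mu_{r-1}\}$ and the element $\Pi=\left(\begin{smallmatrix}0&1\\r&0\end{smallmatrix}\right)$ normalize $I$, and conjugation by $\Pi$ inverts $\mu$. We have $\mG=\mB I\sqcup\mB\Pi I$. By Shapiro's lemma, $H^*(I,\pi_j)$ is the sum of $\chi_j\otimes H^*(\mB\cap I,k)$ and its $\Pi$-conjugate. Here $\mB\cap I=U\rtimes(1+r\Z_r)$, and $t_\zeta$ acts on $U\cong\Z_r$ by $\zeta$ and trivially on the second factor. So the only characters of $\mu$ in $H^*(\mB\cap I,k)$ are $1$ and $\zeta^{-1}$.

Using long exact sequences and direct limits, we conclude that the only characters of $\mu$ in $H^*(I,L^\vee)$ are $\zeta^{\pm i}$ and $\zeta^{\pm(i-1)}$. None of these equals its inverse. Since $\Pi$ exchanges the eigenspaces of inverse characters, every $H^j(I,L^\vee)$ has even dimension. By \eqref{eq:euler}, $\rank_IL$ is even.
\end{proof}

\begin{lemma}\label{lem:three}
If $r=3$, then $\rank L_i\ge2$ for $i=0,1$.
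\end{lemma}

\begin{proof}
Suppose that $L=L_i$ has rank $1$, and identify it with a right ideal of $\Lambda$. Then $T_2$ acts on $L$ as left multiplication by some $z\in D$. By \eqref{eq:cusp}, $T_2$ acts on $B_i$ as $\pm(\langle2\rangle-\langle2\rangle^{-1})$. This is $u$ times a unit, because $-2$ generates $1+3\Z_3$ topologically. Choose $x\in L$ with $\partial x\ne0$. Since $B_i$ is torsion-free over $k[[u]]$, we see that $z\notin k$.

The $\fm$-adic order extends to a valuation $v$ on $D$, and the leading form extends to a homomorphism $\sigma:D^*\to\mathrm{Frac}(S)^*$. We have $\sigma(z)^n\sigma(x)\in S$ for all $n$, and $S$ is factorial. So $\sigma(z)$ is a homogeneous element of $S$, of degree $v(z)\ge0$. An element $h\in G$ acts semilinearly on $L$, hence by $y\mapsto e_hy^h$, where $e_h\in D^*$ and $y^h$ is the conjugate of $y$ by $h$. This action commutes with $T_2$, so $ze_h=e_hz^h$. Thus $\sigma(z)$ is $G$-invariant. As $G_1/G_2\cong\mathfrak{sl}_2(\F_3)$ has no nonzero invariant vector,
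\begin{equation}\label{eq:notone}
v(z)\ne1.
\end{equation}

Let $w$ be the $\fm$-adic order on $B$. The module $B$ is a direct sum of right translates of $k[[(U\cap G_1)\backslash G_1]]$. The graded module of the latter is $S$ modulo a linear form, and $u$ acts on it as a second, independent linear form. Hence $w(ub)=w(b)+1$ for all nonzero $b\in B$, and units of $k[[u]]$ preserve $w$.

The leading forms of the elements of $L$ span a finitely generated ideal of $S$. Lifting generators and using completeness, we find a constant $C$ with $L\cap\fm^{n+C}\subset L\fm^n$ for all $n$. So $w(\partial y)\ge v(y)-C$ for all $y\in L$. For $y=z^nx$ this reads
\[w(\partial x)+n\ge nv(z)+v(x)-C,\]
whence $v(z)\le1$. By \eqref{eq:notone}, $v(z)=0$, so $v(z-\lambda)\ge1$ for some $\lambda\in k^*$. But $T_2-\lambda$ acts on $B_i$ as a unit. Taking $y=(z-\lambda)^nx$, we get $w(\partial x)\ge n+v(x)-C$ for all $n$, which is absurd.
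\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Put $Q=M/P(T_p)M$. If $r=3$, then $\rank M=4$, and Lemmas~\ref{lem:cusp} and~\ref{lem:three} give $\rank Q=0$. If $r\ge5$, exactly four classes $i$ satisfy $2i\equiv0$ or $2$. Lemmas~\ref{lem:M}, \ref{lem:cusp} and~\ref{lem:five} then give
\[\rank Q\le r\Bigl(\frac{r^2-1}6-4-2(r-5)\Bigr)=\frac{r(r-5)(r-7)}6.\]
In both cases $\rank Q\le\beta_rd_1/6$.

By Lemma~\ref{lem:M}, the cokernel of $P(T_p)$ on $H^1(Y_n,k)$ is the space of coinvariants $Q_{G_n}$. The kernel has the same dimension. We conclude with Harris's estimate
\[\dim_kQ_{G_n}\le[G_1:G_n]\rank Q+O(r^{2n}).\]
To recall why it holds, note that $Q$ is an extension of a finitely generated torsion module by a free module. So it suffices to treat $Q=\Lambda/\lambda\Lambda$ with $\lambda\ne0$. In this case the graded module of $Q_{G_n}$ is a quotient of $S$ in which the leading form of $\lambda$ and the $r^{n-1}$-th powers of the three variables vanish. Such a quotient has dimension $O(r^{2n})$.
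\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Application: Asymptotic Bounds for Frameproof Codes}\label{sec:frame}

A code is \emph{$s$-frameproof} if, for any set of at most $s$ codewords, every other codeword has a coordinate in which it differs from all of them. Let $R_q(s)$ be the largest asymptotic rate of $q$-ary $s$-frameproof codes. It is shown in \cite[Section 6]{CCX} that
\[R_q(s)\ge\frac1s-\frac1{A(q)}+\frac{1-J_s(q,A(q))}{sA(q)}\]
whenever $2\le s\le A(q)$ and $J_s(q,A(q))<1$. Inserting Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $2\le s\le A(q)$. Then
\[R_q(s)\ge\frac1s-\frac1{A(q)}+\frac{1-\varepsilon}{sA(q)}\]
in each of the following cases.
\begin{enumerate}
\item[{\rm (i)}] $q$ is arbitrary and $\varepsilon=\sqrt{W_s(q)/2}$.
\item[{\rm (ii)}] $q=p^2$, $s\ge11$ is prime and $\varepsilon=\beta_sW_s(q)$.
\item[{\rm (iii)}] $q=p^2$, $s$ is a power of $3$, $5$ or $7$, and $\varepsilon=0$.
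\end{enumerate}
\end{corollary}

For comparison, \eqref{eq:weil} gives $\varepsilon=W_s(q)$. Cases (ii) and (iii) always improve on this. Case (i) does so, for example, when $s\mid q-1$ and $s>q^{1/4}$.

\begin{thebibliography}{99}
\small
\bibitem{AST} N. Anbar, H. Stichtenoth, S. Tutdere. Asymptotically good towers of function fields with small $p$-rank. \emph{Finite Fields Appl.} 76 (2021).
\bibitem{AB} K. Ardakov, K. A. Brown. Primeness, semiprimeness and localisation in Iwasawa algebras. \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{BL} L. Barthel, R. Livn\'e. Irreducible modular representations of $\mathrm{GL}_2$ of a local field. \emph{Duke Math. J.} 75 (1994).
\bibitem{BB} A. Bassa, P. Beelen. The Hasse--Witt invariant in some towers of function fields over finite fields. \emph{Bull. Braz. Math. Soc.} 41 (2010).
\bibitem{BK} J. Bella\"iche, C. Khare. Level 1 Hecke algebras of modular forms modulo $p$. \emph{Compos. Math.} 151 (2015).
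\bibitem{BSTTTZ} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman, Y. Zhao. Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves. \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem{CE} F. Calegari, M. Emerton. Completed cohomology: a survey. In \emph{Non-abelian Fundamental Groups and Iwasawa Theory}, Cambridge Univ. Press, 2012.
\bibitem{CCX} I. Cascudo, R. Cramer, C. Xing. Torsion limits and Riemann-Roch systems for function fields and applications. \emph{IEEE Trans. Inform. Theory} 60 (2014). arXiv:1207.2936.
\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal. \emph{Analytic Pro-$p$ Groups}, 2nd ed. Cambridge Univ. Press, 1999.
\bibitem{Emerton} M. Emerton. Ordinary parts of admissible representations of $p$-adic reductive groups I. \emph{Ast\'erisque} 331 (2010).
\bibitem{Harris} M. Harris. $p$-adic representations arising from descent on abelian varieties. \emph{Compositio Math.} 39 (1979). Correction, 121 (2000).
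\bibitem{Ihara} Y. Ihara. Some remarks on the number of rational points of algebraic curves over finite fields. \emph{J. Fac. Sci. Univ. Tokyo} 28 (1981).
\bibitem{Kadets} B. Kadets. Estimates for the number of rational points on simple abelian varieties over finite fields. arXiv:1906.02264.
\bibitem{KM} N. Katz, B. Mazur. \emph{Arithmetic Moduli of Elliptic Curves}. Princeton Univ. Press, 1985.
\bibitem{Lazard} M. Lazard. Groupes analytiques $p$-adiques. \emph{Publ. Math. IH\'ES} 26 (1965).
\bibitem{Pas} V. Pa\v{s}k\={u}nas. The image of Colmez's Montreal functor. \emph{Publ. Math. IH\'ES} 118 (2013).
\bibitem{Ran} H. Randriambololona. Hecke operators with odd determinant and binary frameproof codes beyond the probabilistic bound? \emph{IEEE Information Theory Workshop}, Dublin, 2010.
\bibitem{Schur} I. Schur. \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten. \emph{Math. Z.} 1 (1918).
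\bibitem{Shimura} G. Shimura. \emph{Introduction to the Arithmetic Theory of Automorphic Functions}. Princeton Univ. Press, 1971.
\bibitem{TV} M. Tsfasman, S. Vl\u{a}du\c{t}. Asymptotic properties of zeta-functions. \emph{J. Math. Sci.} 84 (1997).
\bibitem{TVZ} M. Tsfasman, S. Vl\u{a}du\c{t}, T. Zink. Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound. \emph{Math. Nachr.} 109 (1982).
\end{thebibliography}

\end{document}
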